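\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{ques}{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\st}{st}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

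\title{Burden and the commutativity of $G^{00}/G^{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a group $G$ has finite burden as a pure group, then in every first order expansion of $G$, and over every set of parameters, $G^{00}/G^{\infty}$ is central in $G^{0}/G^{\infty}$. This settles the question of Conversano and Pillay on the commutativity of $G^{00}/G^{\infty}$ in all theories of finite burden, in particular in all theories of finite dp-rank. We deduce a Bogolyubov lemma for commutators and a criterion for absolute connectedness. In the opposite direction, we construct a pro-definable group over the real field for which $G^{00}/G^{\infty}$ is not solvable.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group, possibly with additional first order structure, let $G^*$ be a monster model of its theory, and let $A$ be a small set of parameters. Three normal subgroups of $G^*$ describe its small quotients:
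\begin{itemize}
\item ${G^*}^0_A$, the intersection of the $A$-definable subgroups of finite index,
\item ${G^*}^{00}_A$, the least subgroup of bounded index which is type-definable over $A$,
\item ${G^*}^{\infty}_A$, also written ${G^*}^{000}_A$, the least $A$-invariant subgroup of bounded index.
\end{itemize}
The quotient $G^*/{G^*}^{00}_A$ is a compact Hausdorff group. The remaining layer ${G^*}^{00}_A/{G^*}^{\infty}_A$ is invisible to the logic topology, and whenever it is nontrivial it produces a non-$G$-compact theory \cite{GN}. The first nontrivial instance, the universal cover of $\SL_2(\R)$, is due to Conversano and Pillay \cite{CP1}. Further central extensions were treated in \cite{GK}. These examples led to the following problem from \cite{CP1}.

\begin{ques}
Is ${G^*}^{00}_A/{G^*}^{\infty}_A$ always abelian?
\end{ques}

Gismatullin \cite[Theorem 4.11]{Gis} showed that it is not, using quasimorphisms on free products. In general the quotient is a homomorphic image of a compact group \cite{KP}, and it is described by a quasi-homomorphism into such a group \cite{H}. The question remained for the tame groups from which it arose. Two positive results are known there. The quotient is trivial for definably amenable groups, over models (\cite{HP} under NIP, \cite{HKP} in general). It is abelian for groups definable in $o$-minimal expansions of real closed fields \cite{CP2}, by an argument which rests on the structure theory of those groups. We know of no earlier result that derives commutativity from a bound on an abstract rank.

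Our main theorem does this for the \emph{burden}, which agrees with the dp-rank in NIP theories.

\begin{thm}{\bf \ref{thm:main}}
Suppose that the pure group $G$ has finite burden. Then for every first order expansion of $G$ and every small $A$,
\[\left[{G^*}^{00}_A,{G^*}^{0}_A\right]\subseteq {G^*}^{\infty}_A.\]
In particular ${G^*}^{00}_A/{G^*}^{\infty}_A$ is abelian, and ${G^*}^{0}_A/{G^*}^{\infty}_A$ is a central extension of a connected compact group.
\end{thm}

So in finite burden, central extensions are the only way in which the two components can differ. The theorem applies to all groups interpretable in $o$-minimal structures, in $p$-adically closed fields, in algebraically closed or real closed valued fields, and in bounded pseudo real closed fields. It also applies to the universal cover of $\SL_2(\R)$, so the conclusion cannot be improved to ${G^*}^{00}_A={G^*}^{\infty}_A$. NIP is not assumed, and nothing at all is assumed about the expansion. What we actually use is an elementary property of conjugacy classes, which we call \emph{narrowness} (\ref{def:narrow}).

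Because the expansion is arbitrary, the theorem has purely algebraic consequences. In a narrow group, a fixed power of any thick set contains the commutators of a Bohr neighbourhood with a subgroup of finite index (\ref{cor:bog}). A narrow, minimally almost periodic group of finite commutator width is absolutely connected in the sense of \cite{Gis} (\ref{cor:ac}). For NIP groups of infinite burden, it is enough to assume narrowness modulo a definably amenable subgroup to get nilpotency of class at most two (\ref{cor:nip}).

Our second theorem shows that $o$-minimality does not force commutativity once the rank is infinite.

\begin{thm}{\bf \ref{thm:lorentz}}
Let $R$ be a monster model of the theory of real closed fields. The pro-definable group $\Gamma=\prod_{n\geq 3}\SO_0(n,1)(R)$ satisfies $\Gamma^{00}_A=\Gamma$, and $\Gamma/\Gamma^{\infty}_A$ maps onto a group which contains every compact metrizable group.
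\end{thm}

This answers the question negatively for pro-definable groups in NIP theories. We do not settle it for \emph{definable} groups in NIP theories of infinite dp-rank (\ref{q:nip}).

The proof of the main theorem is a gliding hump argument. An element of ${G^*}^{\infty}_A$ can be small in two unrelated senses: it can be a short product of the standard generators, or it can lie in a small definable thick set. If commutativity fails, then we can choose elements which get longer in the first sense and smaller in the second. Their conjugacy classes are independent of each other, and this contradicts the bound on the burden. The passage from independent normal sets to an inp-pattern (\ref{prop:burden}) adapts the chain condition for normal subgroups of Chernikov, Kaplan and Simon \cite{CKS}.

\section{Basic notation and prerequisites}

\subsection{Group theory}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. The conjugacy class of $a\in G$ is $a^G$. For $Y\subseteq G$, the set of products of $k$ elements of $Y$ is $Y^k$. A subset is \emph{normal} if it is closed under conjugation. Normal subsets commute with all subsets, and we use this without comment. The \emph{commutator width} $\cw(G)$ is the least $w$ such that every element of $G$ is a product of $w$ commutators, or $\infty$ if there is none. A \emph{Bohr neighbourhood} in $G$ is the preimage of an open neighbourhood of the identity under a homomorphism into a compact Hausdorff group. The group $G$ is \emph{minimally almost periodic} if all such homomorphisms are trivial.

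A symmetric set $P\subseteq G$ is \emph{thick} if there is $k$ such that for any $g_1,\ldots,g_k\in G$ we have $g_i^{-1}g_j\in P$ for some $i<j$. Thick sets contain $e$ and are closed under finite intersections \cite[Lemma 1.2]{Gis}. Given $Y\subseteq G$, a maximal subset of $Y$ whose distinct elements have quotients outside $P$ is finite. Therefore:
\begin{equation}\label{eq:cover}
\text{if $P$ is thick and $Y\subseteq G$, then $Y\subseteq FP$ for some finite $F\subseteq Y$.}
\end{equation}
Following \cite{Gis}, $G$ is \emph{$m$-absolutely connected} if $P^m=G$ for every thick $P$, and \emph{absolutely connected} if this holds for some $m$. This is equivalent to $G^*={G^*}^{\infty}_A$ in all expansions and over all $A$ \cite[Proposition 2.2]{Gis}.

\subsection{Model theory}

Monster models are $\kappa$-saturated and strongly $\kappa$-homogeneous for a large strong limit cardinal $\kappa$. \emph{Small} and \emph{bounded} mean of size less than $\kappa$. The additional structure on a group may involve other sorts.

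An \emph{inp-pattern of depth $d$} in a definable set $D$ consists of formulas $\varphi_i(x,y_i)$, parameters $b_{ij}$ and numbers $k_i$, for $i<d$ and $j\in\N$, such that
\begin{itemize}
\item each row $\{\varphi_i(x,b_{ij}) : j\in\N\}$ is $k_i$-inconsistent,
\item for each $\eta\colon d\to\N$, the set $\{\varphi_i(x,b_{i\eta(i)}) : i<d\}$ is realized in $D$.
\end{itemize}
The set $D$ has \emph{burden at most $d$} if it admits no inp-pattern of depth $d+1$. In NIP theories the burden is the dp-rank \cite{Ad}. The burden does not increase in reducts or in definable quotients, and finite products of sets of finite burden have finite burden \cite{Ch}. Hence if the home sort of a structure has finite burden, then so has every group interpretable in it. For the examples listed in the introduction see \cite{Si,Mo}.

\subsection{Model-theoretic connected components} \label{sec:comp}

In this subsection $G$ is itself a monster model and $A$ is a fixed small set. Let $\PP$ be the family of all $A$-definable, thick, normal subsets of $G$. It is closed under finite intersections. Put
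\[X=\bigcap_{P\in\PP}P.\]
This set is symmetric, normal and type-definable over $A$. By compactness,
\begin{equation}\label{eq:powers}
X^k=\bigcap_{P\in\PP}P^k\qquad\text{for all }k\geq1.
\end{equation}
We need the following facts from \cite[Lemma 1.3]{Gis}, where $X$ appears as $X_{\Theta_A}^G$.
\begin{itemize}
\item[(\ref{sec:comp}.a)] $G^{\infty}_A=\bigcup_{k}X^k$.
\item[(\ref{sec:comp}.b)] $X\subseteq P^4$ for every $A$-definable thick set $P$, normal or not.
\end{itemize}
Let $|g|$ be the least $k$ with $g\in X^k$, where $X^0=\{e\}$, and let $|g|=\infty$ if $g\notin G^{\infty}_A$. Since $X$ is normal, the \emph{distance} $|g^{-1}h|$ is invariant under left and right multiplication. We also recall that if $a$ and $b$ have the same type over a model containing $A$, then $a^{-1}b\in G^\infty_A$ \cite[Section 1.4]{Gis}.

The next lemma is a form of the known fact that $G^{00}_A/G^{\infty}_A$ is the closure of the identity in the logic topology (cf. \cite{GN}).

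\begin{lemma} \label{lem:dense}
$G^{00}_A\subseteq G^{\infty}_A\cdot P$ for every $P\in\PP$.
\end{lemma}
\begin{proof}
Let $P\in\PP$. By (\ref{eq:cover}) there is a finite $F\subseteq X^2$ with $X^2\subseteq FP$. The set $FP$ is definable, so by (\ref{eq:powers}) and compactness there is $Q\in\PP$ with
\[Q^2\subseteq FP\subseteq G^{\infty}_AP.\]
Consequently the set $N=\bigcap_{P\in\PP}G^{\infty}_AP$ equals $\bigcap_{P\in\PP}G^{\infty}_AP^2$, and it is a subgroup. It is $A$-invariant and contains $G^{\infty}_A$, so it has bounded index.

For each $P\in\PP$ choose a finite $F_P\subseteq N$ with $N\subseteq F_PP$. Then $F_PP\subseteq G^{\infty}_AP^2$, so $N=\bigcap_{P\in\PP}F_PP$. Thus $N$ is type-definable over a small set. Being $A$-invariant, it is type-definable over $A$. Hence $G^{00}_A\subseteq N$.
\end{proof}

\begin{lemma} \label{lem:fin}
A type-definable subgroup $S$ of finite index in $G$ which contains $G^{\infty}_A$ also contains $G^0_A$.
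\end{lemma}
\begin{proof}
The complement of $S$ is a finite union of cosets, so it is type-definable as well. Hence $S$ is definable. Fix a small model $M\supseteq A$. Every image of $S$ under an automorphism over $A$ is a union of cosets of $G^{\infty}_A$. It is therefore $M$-invariant, and so $M$-definable. Thus $S$ has boundedly many such images, hence finitely many. Their intersection is an $A$-definable subgroup of finite index contained in $S$.
\end{proof}

\section{Narrow groups} \label{sec:narrow}

In this section we isolate the consequence of finite burden that we need. It refers only to the group operation.

Let $W\subseteq G$ be symmetric with $e\in W$, and let $a\in G$. We denote by $s(a,W)$ the supremum of the sizes of the finite sets $Y\subseteq a^G$ such that $y^{-1}y'\notin W$ for all distinct $y,y'\in Y$. Thus $s(a,W)\leq n$ means that for all $t_0,\ldots,t_n\in G$ there are $i<j$ with $(a^{t_i})^{-1}a^{t_j}\in W$. Enlarging $W$ can only decrease $s(a,W)$.

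\begin{definition} \label{def:narrow}
Let $n\geq1$. A group $G$ is \emph{$n$-narrow} if for all $a_0,\ldots,a_n\in G$ there is $i\leq n$ such that
\[s\left(a_i,W_i^{\,n}\right)\leq n,\qquad\text{where}\quad W_i=\{e\}\cup\bigcup_{l\neq i}\left(a_l^G\cup (a_l^{-1})^G\right).\]
We call $G$ \emph{narrow} if it is $n$-narrow for some $n$.
\end{definition}

In words, among sufficiently many conjugacy classes, one is covered by a few translates of a short product of the others. Being $n$-narrow is expressed by one sentence of the language of groups, so it passes between $G$ and $G^*$. Abelian groups and boundedly simple groups are clearly narrow.

\begin{proposition} \label{prop:burden}
Every group of finite burden is narrow.
\end{proposition}
\begin{proof}
We may assume that $G$ is a monster model, of burden at most $d$ with $d\geq1$. For $a_0,\ldots,a_d\in G$ put $Z_i=\prod_{l\neq i}a_l^G$. This is a normal set, uniformly definable from the $a_l$.

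We claim that there is $c\in\N$ such that, for all $a_0,\ldots,a_d$, some $i\leq d$ satisfies $s(a_i,Z_iZ_i^{-1})\leq c$. Suppose not. By compactness there are $a_0,\ldots,a_d$ and elements $b_{ij}\in a_i^G$, for $i\leq d$ and $j\in\N$, with
\[b_{ij}^{-1}b_{ij'}\notin Z_iZ_i^{-1}\qquad\text{whenever }j\neq j'.\]
For fixed $i$, the sets $b_{ij}Z_i$ are then pairwise disjoint. Given $\eta$, consider
\[x=b_{0\eta(0)}\,b_{1\eta(1)}\cdots b_{d\eta(d)}.\]
Moving the factor $b_{i\eta(i)}$ to the front only conjugates the earlier factors, so $x\in b_{i\eta(i)}Z_i$ for every $i$. The formulas $x\in b_{ij}Z_i$ therefore form an inp-pattern of depth $d+1$. This contradiction proves the claim.

Let $n=\max(c,2d)$. Given $a_0,\ldots,a_n$, apply the claim to $a_0,\ldots,a_d$. Since $Z_iZ_i^{-1}\subseteq W_i^{\,n}$, we get $s(a_i,W_i^{\,n})\leq n$ for some $i$.
\end{proof}

\section{Commutators in the type-connected component} \label{sec:main}

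Our aim here is Theorem \ref{thm:main}. In the three lemmas below, $G$ is a monster model with arbitrary structure, whose underlying group is $n$-narrow. The set $A$ is small, and $\PP$, $X$ and $|\cdot|$ are as in Section \ref{sec:comp}.

We begin with the elements of $G^{\infty}_A$ that lie in a sufficiently small thick set.

\begin{lemma} \label{lem:hump}
There are $P\in\PP$ and $k\geq1$ such that $s(a,X^k)\leq n$ for every $a\in P\cap G^{\infty}_A$.
\end{lemma}
\begin{proof}
Suppose not. We choose elements $a_0,\ldots,a_n\in G^{\infty}_A$ and sets $G=P_{-1}\supseteq P_0\supseteq\ldots\supseteq P_n$ from $\PP$ by recursion. At step $i$ let
\[\ell_i=\max\{1,|a_0|,\ldots,|a_{i-1}|\},\]
which is finite. By our assumption there is $a_i\in P_{i-1}\cap G^{\infty}_A$ with $s(a_i,X^{n\ell_i})>n$. This inequality is witnessed by finitely many elements lying outside $X^{n\ell_i}$. By (\ref{eq:powers}) there is $P_i\in\PP$, contained in $P_{i-1}$, such that
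\begin{equation}\label{eq:hump}
s\left(a_i,P_i^{\,n\ell_i}\right)>n.
\end{equation}

Now fix $i\leq n$. If $l<i$, then $a_l\in X^{\ell_i}\subseteq P_i^{\,\ell_i}$. If $l>i$, then $a_l\in P_{l-1}\subseteq P_i$. The set $P_i^{\,\ell_i}$ is symmetric and normal, so it contains the set $W_i$ of Definition \ref{def:narrow}. By (\ref{eq:hump}) we have $s(a_i,W_i^{\,n})>n$. As this holds for every $i$, the group $G$ is not $n$-narrow, a contradiction.
\end{proof}

The bound extends, by approximation, to the whole of $G^{00}_A$.

\begin{lemma} \label{lem:extend}
There is $r\geq1$ such that $s(g,X^r)\leq n$ for every $g\in G^{00}_A$.
\end{lemma}
\begin{proof}
Take $P$ and $k$ from (\ref{lem:hump}). By (\ref{eq:cover}) there is a finite $F\subseteq G^{\infty}_A$ with $G^{\infty}_A\subseteq FP$. Then
\[G^{\infty}_A=F\cdot\left(P\cap G^{\infty}_A\right).\]
Choose $\ell\geq1$ with $F\subseteq X^{\ell}$, and put $r=k+2\ell+2$.

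Let $g\in G^{00}_A$ and $t_0,\ldots,t_n\in G$, and consider any $Q\in\PP$. By (\ref{lem:dense}) we can write $g=xaq$ with $x\in F$, $a\in P\cap G^{\infty}_A$ and $q\in Q$. As $X\subseteq Q$, this gives $g\in aQ^{\ell+1}$. By the choice of $P$ there are $i<j$ with $(a^{t_i})^{-1}a^{t_j}\in X^k\subseteq Q^k$. Since $Q$ is symmetric and normal,
\[(g^{t_i})^{-1}g^{t_j}\in Q^{\ell+1}\,Q^k\,Q^{\ell+1}=Q^r.\]
The pair $(i,j)$ may depend on $Q$. But there are finitely many pairs, and $\PP$ is closed under finite intersections, so one pair works for all $Q\in\PP$. For that pair, $(g^{t_i})^{-1}g^{t_j}\in X^r$ by (\ref{eq:powers}).
\end{proof}

It follows already that every element of $G^{00}_A/G^{\infty}_A$ has at most $n$ conjugates. The last step shows that its centralizer comes from a definable subgroup, and gives a uniform bound.

\begin{lemma} \label{lem:cluster}
If $g\in G$, $r\geq1$ and $s(g,X^r)\leq n$, then $[g,h]\in X^{4^nr}$ for all $h\in G^0_A$.
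\end{lemma}
\begin{proof}
The numbers $s(g,X^{4^jr})$, for $j=0,\ldots,n$, form a non-increasing sequence in $\{1,\ldots,n\}$. Two consecutive ones are therefore equal. So for some $R$ with $r\leq R\leq4^{n-1}r$ and some $t$ we have
\[s(g,X^R)=s(g,X^{4R})=t.\]
Choose $y_1,\ldots,y_t\in g^G$ at mutual distances greater than $4R$. Every $y\in g^G$ is within distance $R$ of some $y_i$, since otherwise $s(g,X^R)>t$. Two elements within $R$ of the same $y_i$ are at distance at most $2R$. Two elements within $R$ of different $y_i$ are at distance greater than $2R$. Hence being at distance at most $2R$ is an equivalence relation on $g^G$ with $t$ classes.

This relation is invariant under conjugation. The stabilizer of the class of $g$ is
\[S=\left\{h\in G : [g,h]\in X^{2R}\right\},\]
which is thus a type-definable subgroup of finite index. If $h\in X$, then $[g,h]=(h^{-1})^gh\in X^2$. So $S$ contains $X$, and hence $G^{\infty}_A$. By (\ref{lem:fin}), $S$ contains $G^0_A$.
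\end{proof}

\begin{theorem} \label{thm:main}
Let $G$ be a narrow group, for example a group which has finite burden as a pure group. Let $G^*$ be a monster model of an arbitrary expansion of $G$, and let $A$ be small. Then there is $m\in\N$ such that
\[[g,h]\in P^m\]
for all $g\in{G^*}^{00}_A$, all $h\in{G^*}^{0}_A$ and all $A$-definable thick $P\subseteq G^*$. Moreover
\[\left[{G^*}^{00}_A,{G^*}^{0}_A\right]\subseteq {G^*}^{\infty}_A.\]
That is, ${G^*}^{00}_A/{G^*}^{\infty}_A$ is central in ${G^*}^{0}_A/{G^*}^{\infty}_A$. In particular it is abelian.
\end{theorem}
\begin{proof}
Groups of finite burden are narrow by (\ref{prop:burden}). If $G$ is $n$-narrow, then so is $G^*$. By (\ref{lem:extend}) and (\ref{lem:cluster}), there is $r$ such that all the commutators in question lie in $X^{4^nr}$. The first assertion follows from (\ref{sec:comp}.b), with $m=4^{n+1}r$. The second follows from (\ref{sec:comp}.a).
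\end{proof}

The connected compact group mentioned in the introduction is ${G^*}^{0}_A/{G^*}^{00}_A$, the identity component of $G^*/{G^*}^{00}_A$.

\section{Applications} \label{sec:appl}

\subsection{Thick sets and absolute connectedness}

In an amenable group, a fixed power of any thick set contains a Bohr neighbourhood (see \cite{HKP}). This form of Bogolyubov's lemma fails in the universal cover of $\SL_2(\R)$, which is minimally almost periodic and not absolutely connected \cite[Corollary 5.13]{Gis}. It survives in all narrow groups after taking commutators.

\begin{corollary} \label{cor:bog}
For every narrow group $G$ there is $m\in\N$ with the following property. If $P\subseteq G$ is thick, then there are a Bohr neighbourhood $B$ and a subgroup $N$ of finite index such that $[b,h]\in P^m$ for all $b\in B$ and $h\in N$.
\end{corollary}
\begin{proof}
Expand $G$ by predicates for all its subsets, and let $m$ be given by (\ref{thm:main}) for $A=\emptyset$. Let $P$ be thick. By compactness there are a $\emptyset$-definable set $D^*\supseteq{G^*}^{00}_{\emptyset}$ and a $\emptyset$-definable subgroup $N^*$ of finite index such that $[b,h]\in(P^*)^m$ for all $b\in D^*$ and $h\in N^*$. The cosets of ${G^*}^{00}_{\emptyset}$ contained in $D^*$ form an open neighbourhood of the identity in the compact group $G^*/{G^*}^{00}_{\emptyset}$. Let $B$ be its preimage in $G$, and let $N=N^*\cap G$. Then $B\subseteq D^*$, and the conclusion follows since $G\prec G^*$.
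\end{proof}

Absolute connectedness was proved in \cite{Gis} for split semisimple groups, by a computation with root subgroups. The following criterion needs no structure theory.

\begin{corollary} \label{cor:ac}
A narrow, minimally almost periodic group of finite commutator width is absolutely connected.
\end{corollary}
\begin{proof}
In (\ref{cor:bog}) we necessarily have $B=N=G$. So $P^m$ contains all commutators, and $P^{m\cdot\cw(G)}=G$.
\end{proof}

None of the three hypotheses can be dropped. The compact group $\SO(3)$ satisfies all but the second. The universal cover of $\SL_2(\R)$ satisfies all but the third, since it is interpretable in the two-sorted structure $((\Z,+),(\R,+,\cdot))$ \cite{CP1}, which has finite dp-rank. For the first hypothesis see (\ref{cor:sum}).

\subsection{NIP groups of infinite burden}

Under NIP the three components do not depend on $A$, and we omit the subscript. If moreover a group $S$ is definably amenable, for instance solvable, then ${S^*}^{00}={S^*}^{\infty}$ (\cite{HP}; see also \cite[Sections 2.4 and 3.1]{CS}).

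\begin{corollary} \label{cor:nip}
Let $G$ be definable in an NIP theory, and let $S$ be a definable, definably amenable, normal subgroup such that $G/S$ is narrow. Then ${G^*}^{00}/{G^*}^{\infty}$ is nilpotent of class at most two.
\end{corollary}
\begin{proof}
Since ${S^*}^{00}$ does not depend on parameters, it is preserved by all definable automorphisms of $S^*$. So $G^*$ acts by conjugation on the bounded group $S^*/{S^*}^{00}$. The kernel of this action is
\[\left\{g\in G^* : [g,s]\in{S^*}^{00}\text{ for all }s\in S^*\right\}.\]
It is type-definable and has bounded index, so it contains ${G^*}^{00}$. Also ${S^*}^{00}={S^*}^{\infty}\subseteq{G^*}^{\infty}$. Hence $[{G^*}^{00},S^*]\subseteq{G^*}^{\infty}$.

The quotient map $G^*\to G^*/S^*$ sends each component onto the corresponding component. By (\ref{thm:main}) applied to $G/S$, we have $[{G^*}^{00},{G^*}^{00}]\subseteq S^*{G^*}^{\infty}$. The two inclusions give the result.
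\end{proof}

\section{Lorentz groups} \label{sec:lor}

We now show that the bound on the rank is essential. The source of our examples is that the rotation part of a Lorentz transformation is multiplicative up to an error of bounded rank, in every dimension.

Let $L_n=\SO_0(n,1)$ be the identity component of the isometry group of the form $-x_0^2+x_1^2+\ldots+x_n^2$. We identify $\SO(n)$ with the stabilizer of the basis vector $e_0$. For $g\in L_n$, let $p(g)$ be the boost which sends $e_0$ to $ge_0$ and fixes every vector orthogonal to both. Put
\[k(g)=p(g)^{-1}g\in\SO(n).\]
The map $k$ is definable in the real field without parameters, and it is the identity on $\SO(n)$. The formula $\rho(g,h)=\rank(g-h)$ defines a bi-invariant metric on $\GL_{n+1}(\R)$. Since $p(g)$ fixes a subspace of codimension two,
\begin{equation}\label{eq:rank}
\rho(g,k(g))\leq2,\qquad\text{and therefore}\qquad\rho\left(k(gh),k(g)k(h)\right)\leq6.
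\end{equation}

\begin{lemma} \label{lem:lor}
Let $n\geq3$. Every element of $L_n$ is a product of at most $n$ conjugates of elements of $L_2$. The group $L_n$ is minimally almost periodic, and $\cw(L_n)\leq2$.
\end{lemma}
\begin{proof}
Write $g=p(g)k(g)$. The second factor is a product of at most $n/2$ plane rotations. Every boost and every plane rotation lies in a conjugate of $L_2$. This proves the first assertion.

The group $L_2\cong\PSL_2(\R)$ is absolutely connected \cite[Theorem 6.7]{Gis}, hence minimally almost periodic \cite[Theorem 5.10]{Gis}. So $L_n$ is minimally almost periodic too.

Every element of $\SO(n)$ is a commutator \cite{Go}. A boost is the square of a boost $q$, and $q^2=[w,q]$ for any $w\in\SO(n)$ which reverses the direction of $q$.
\end{proof}

By (\ref{prop:burden}) and (\ref{cor:ac}), each $L_n$ is absolutely connected. Split semisimple groups are $12$-absolutely connected regardless of their rank \cite[Theorem 6.7]{Gis}. No such uniform bound holds for the Lorentz groups.

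\begin{proposition} \label{prop:lower}
If $L_n$ is $m$-absolutely connected, then $4m\geq n-1$.
\end{proposition}
\begin{proof}
With $\|\cdot\|$ denoting the operator norm on $\SO(n)$, let
\[P=\left\{g\in L_n : \rho(g,u)\leq4\text{ for some }u\in\SO(n)\text{ with }\|u-1\|<1/m\right\}.\]
This set is symmetric. By (\ref{eq:rank}), $\rho(g^{-1}h,k(g)^{-1}k(h))\leq4$ for all $g,h\in L_n$. As $\SO(n)$ is compact, $P$ is thick, so $P^m=L_n$.

Let $z\in\SO(n)$ act as $-1$ on a subspace $V\subseteq\R^n$ of dimension at least $n-1$. Since $z\in P^m$, there is $u\in\SO(n)$ with $\rho(z,u)\leq4m$ and $\|u-1\|<1$. The map $z-u$ is injective on $V$. Hence $n-1\leq4m$.
\end{proof}

A countable product of definable groups is a \emph{pro-definable} group. Its type-definable subsets are given by small sets of formulas, each involving finitely many coordinates, and its components are defined as before. Put
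\[\Omega=\prod_{n\geq3}\SO(n)\Big/\left\{(u_n)_n : \sup\nolimits_n\rho(u_n,1)<\infty\right\}.\]

\begin{theorem} \label{thm:lorentz}
Let $R\succ\R$ be a monster real closed field, and let $\Gamma=\prod_{n\geq3}L_n(R)$. For every small $A$ we have $\Gamma^{00}_A=\Gamma$, and there is an epimorphism
\[\Gamma^{00}_A/\Gamma^{\infty}_A\longrightarrow\Omega.\]
Every compact metrizable group embeds in $\Omega$. In particular $\Gamma^{00}_A/\Gamma^{\infty}_A$ is not solvable.
\end{theorem}
\begin{proof}
Let $N$ be a type-definable subgroup of $\Gamma$ of bounded index. Consider a conjugate $J$ of $L_2(R)$ in one of the factors $L_n(R)$. The subgroup $N\cap J$ is type-definable and has bounded index in $J$. Since $L_2$ is absolutely connected, $J\subseteq N$. The first assertion of (\ref{lem:lor}) transfers to $R$, so $N$ contains every finite subproduct of $\Gamma$. Each formula defining $N$ involves only finitely many coordinates. Hence $N=\Gamma$.

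Let $\st\colon\SO(n)(R)\to\SO(n)$ be the standard part homomorphism. Define $\phi\colon\Gamma\to\Omega$ by sending $(g_n)_n$ to the class of $(\st k(g_n))_n$. The inequalities (\ref{eq:rank}) hold over $R$. An upper bound on the rank is expressed by the vanishing of minors, so it is preserved by $\st$. Thus
\[\rho\left(\st k(g_nh_n),\ \st k(g_n)\st k(h_n)\right)\leq6\qquad\text{for all }n,\]
and $\phi$ is a homomorphism. It is onto, because $k$ is the identity on $\SO(n)$. Automorphisms of $R$ preserve standard parts, so $\ker\phi$ is invariant under $\aut(R)$. Its index is at most $2^{\aleph_0}$. Therefore $\Gamma^{\infty}_A\subseteq\ker\phi$.

Finally, let $K$ be a compact metrizable group. By the Peter--Weyl theorem there are representations $\sigma_j\colon K\to\SO(n_j)$, for $j\in\N$, which separate the points of $K$. Partition $\{3,4,\ldots\}$ into infinite sets $I_j$. For $n\in I_j$, map $K$ to $\SO(n)$ by the sum of $\lfloor n/n_j\rfloor$ copies of $\sigma_j$ and a trivial representation. If $\sigma_j(x)\neq1$, then the images of $x$ are at unbounded $\rho$-distance from $1$ along $I_j$. So the resulting homomorphism $K\to\Omega$ is injective.
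\end{proof}

The same groups show that in (\ref{cor:ac}) narrowness cannot be omitted, and that in (\ref{thm:main}) finite burden of the pure group cannot be replaced by stability.

\begin{corollary} \label{cor:sum}
\begin{enumerate}
\item The group $G=\bigoplus_{n\geq3}L_n$ is minimally almost periodic and $\cw(G)\leq2$, but $G$ is not absolutely connected.
\item Some stable group $F$ has an expansion in which ${F^*}^{00}_{\emptyset}/{F^*}^{\infty}_{\emptyset}$ is not solvable.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1)$ The first two properties follow from (\ref{lem:lor}). A quotient of an $m$-absolutely connected group is $m$-absolutely connected, so the third follows from (\ref{prop:lower}).

$(2)$ Name all subsets of $G$. By $(1)$, we have ${G^*}^{00}_{\emptyset}=G^*$, and $G^*/{G^*}^{\infty}_{\emptyset}$ is nontrivial (cf. \cite[Proposition 2.2, Theorem 5.10]{Gis}). This quotient is perfect, since $\cw(G^*)\leq2$. Let $F$ be a free group with an epimorphism onto $G$, and add this epimorphism and the structure of $G$ to $F$. Then ${F^*}^{00}_{\emptyset}/{F^*}^{\infty}_{\emptyset}$ maps onto $G^*/{G^*}^{\infty}_{\emptyset}$. The pure group $F$ is stable by Sela's theorem \cite{Se}.
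\end{proof}

The expansion used in (\ref{cor:sum}) is not NIP, and the group in (\ref{thm:lorentz}) is not definable. By (\ref{cor:nip}), a definable NIP group with ${G^*}^{00}/{G^*}^{\infty}$ non-solvable would have infinite burden modulo each of its definable, definably amenable, normal subgroups.

\begin{question} \label{q:nip}
Is ${G^*}^{00}/{G^*}^{\infty}$ abelian for every group definable in an NIP theory? In particular, does a free group have an NIP expansion in which this fails?
\end{question}

By (\ref{lem:lor}) and (\ref{prop:lower}), the number $m$ in (\ref{cor:bog}) is unbounded over all groups of finite burden.

\begin{question}
Can $m$ be bounded by a function of the burden alone?
\end{question}

\end{document}
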